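\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hardy}{\mathcal{H}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\begin{document}

\title{A short proof of the Bergelson--Richter theorem on coprime tuples
arising from a Hardy field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergelson and Richter showed that, for functions $f_1,\ldots,f_k$ from a Hardy
field obeying certain growth conditions, the relation
\[
\gcd(n,\fl{f_1(n)},\ldots,\fl{f_k(n)})=1
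\]
holds on a set of density $1/\zeta(k+1)$. We give a short proof, in which one
elementary count replaces van der Corput's estimates and the discrepancy bounds.
The proof needs only $f_{i+1}/f_i\to\infty$ in place of their separation
hypothesis, and so answers one of their questions.
\end{abstract}

\tableofcontents

\section{Introduction}

\epigraph{\textit{``\ldots\ the Beatty sequence $\fl{\alpha n}$ exhibits a
similar behaviour to that of a random integer chosen independently from
$n$.''}}{J. Champagne}

This is how Champagne \cite{Cha} describes Watson's theorem \cite{Wat} that
\begin{equation}\label{eq:coprime}
d\big(\{n\in\N:\gcd(n,\fl{f(n)})=1\}\big)=\frac{6}{\pi^2}
\end{equation}
when $f(t)=\alpha t$ with $\alpha$ irrational. (We write $d$ for natural density
and $\overline d$ for upper density.) Lambek and Moser \cite{LM} obtained
\eqref{eq:coprime} for $t^c$ with $0<c<1$, Erd\H{o}s and Lorentz \cite{EL} for a
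broad family of sublinear functions, and Delmer and Deshouillers \cite{DD} for
$t^c$ with any non-integral $c>1$. Bergelson and Richter \cite{BR} extended the
result to Hardy fields. Our aim is to give a short proof of their theorem.

A \emph{Hardy field} is a field $\Hardy$ of germs at $+\infty$ of real functions
which contains the derivative of each of its elements. We use two standard facts
(see \cite{Bos81}).
\begin{itemize}
\item Each $f\in\Hardy$ is eventually monotone, so it has a limit in
$[-\infty,\infty]$. If $f\neq0$, it is eventually positive or eventually negative.
\item $\Hardy$ can be enlarged to a Hardy field containing all
logarithmico-exponential functions. We assume that this has been done.
\end{itemize}

Let $\log_m$ be the $m$-fold iterated logarithm, and let $f\prec g$ mean that
$f(t)/g(t)\to0$ as $t\to\infty$. The growth conditions of \cite{BR} are:
\begin{itemize}
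\item[(A)] $f(t)\succ\log(t)\log_4(t)$;
\item[(B)] $t^{j-1}\prec f(t)\prec t^j$ for some $j\in\N$.
\end{itemize}
With our convention they do not depend on the sign of $f$.

\begin{Theorem}[{\cite[Theorem 1]{BR}}]\label{thm:one}
If $f\in\Hardy$ satisfies \textup{(A)} and \textup{(B)}, then \eqref{eq:coprime}
holds.
\end{Theorem}

For several functions one also needs a separation condition. Consider:
\begin{itemize}
\item[(C)] $f_{i+1}/f_i\succ(\log_2 t)^4$ for $1\le i<k$;
\item[(C$'$)] $f_{i+1}/f_i\succ1$ for $1\le i<k$.
\end{itemize}

\begin{Theorem}\label{thm:main}
Suppose that each of $f_1,\ldots,f_k\in\Hardy$ satisfies \textup{(A)} and
\textup{(B)}, and that \textup{(C$'$)} holds. Then
\[
d\big(\{n\in\N:\gcd(n,\fl{f_1(n)},\ldots,\fl{f_k(n)})=1\}\big)
=\frac1{\zeta(k+1)}.
\]
\end{Theorem}

Theorem \ref{thm:one} is the case $k=1$. Under the stronger condition (C),
Theorem \ref{thm:main} is the main result of \cite{BR}, and Question 2 of that
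paper asks whether (C$'$) suffices.

The only earlier proof known to us is the original one. It compares the
derivatives of different functions in $\Hardy$, applies three of the derivative
tests of van der Corput's method uniformly in several parameters, and passes to
discrepancy by the Erd\H{o}s--Tur\'an--Koksma inequality. A second argument,
modelled on \cite{EL}, covers slowly growing functions. The later papers
\cite{BS,Cha,Chat} treat tuples containing a polynomial, which (B) excludes.

Our proof rests on a single device. We view $f$ along arithmetic progressions
whose step is about $|f^{(\ell)}|^{-1/\ell}$, so that the $\ell$-th derivative
along the progression has size about $1$. An $\ell$-th divided difference of
$\fl{f}$ along such a progression is \emph{non-zero and bounded}. Hence a large
prime cannot divide $\ell+1$ nearby terms, and this controls the large primes
without exponential sums. For the small primes, equidistribution with no rate is
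enough, and the same device reduces it to Weyl's theorem on polynomials.

Several ideas are borrowed. The division into small and large primes follows
\cite{EL}, as does the way in which (A) is used. That only $f_1$ matters for the
large primes is used in \cite{BR} for slowly growing $f_1$, and in \cite{Cha} for
linear $f_1$. Champagne also suggests that this scheme should extend to any $f_1$
satisfying (A) and (B). The largest primes are discarded by Mertens' theorem, as
in \cite[Section 6]{BR}, which follows \cite{DD}. Progressions of step
$|f^{(\ell)}|^{-1/\ell}$ occur in the work of Frantzikinakis \cite{Fra10} and
Tsinas \cite{Tsi} on ergodic averages. Divided differences are a standard tool for
counting integer points near a curve \cite{HS,Bor}. Our contribution is to combine
these last two ideas and apply them to coprimality.

Section \ref{sec:hardy} records how the derivatives of $f$ grow, and Section
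\ref{sec:classical} states the textbook results that we use. Sections
\ref{sec:small} and \ref{sec:large} deal with small and large primes. Theorem
\ref{thm:main} is deduced in Section \ref{sec:proof}, and Section
\ref{sec:open} poses a question.

\section{Derivatives of functions from a Hardy field}\label{sec:hardy}

Estimates of the following kind are well known; compare
\cite[Subsection 2.1]{Fra09}.

\begin{Lemma}\label{lem:growth}
Let $f\in\Hardy$ satisfy \textup{(A)} and \textup{(B)}. There is a number
$c=\deg f\in[0,\infty)$ such that, for each fixed integer $\ell\ge0$,
\begin{itemize}
\item[\textup{(i)}] $|f^{(\ell)}(t)|=t^{c-\ell+o(1)}$ as $t\to\infty$;
\item[\textup{(ii)}] $f^{(\ell)}(y)/f^{(\ell)}(x)=(y/x)^{O(1)}$ for all large $x$
and all $y\ge x$.
\end{itemize}
Moreover,
\begin{itemize}
\item[\textup{(iii)}] $tf'(t)\succ\log_4(t)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For non-zero $g\in\Hardy$ put
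\[
\deg g:=\lim_{t\to\infty}\frac{tg'(t)}{g(t)}
=\lim_{t\to\infty}\frac{\log|g(t)|}{\log t}\in[-\infty,\infty].
\]
The first limit exists because $tg'/g\in\Hardy$, and it equals the second by
L'Hospital's rule. By (B), $c:=\deg f$ is finite and non-negative.

We prove (i) by induction, the case $\ell=0$ being the definition of $c$. Suppose
that $g=f^{(\ell)}$ is non-zero and has degree $c-\ell$. If $g$ had a finite limit
$a\ne0$, then $f(t)\sim at^\ell/\ell!$, contrary to (B). So $\log|g|\to\pm\infty$,
and $g'/g$ is not integrable at infinity. Thus $g'\neq0$ and $\deg(g'/g)\ge-1$.
Also $\deg(g'/g)\le-1$, because $tg'/g$ is bounded. Hence $\deg g'=c-\ell-1$.

For (ii), integrate $g'/g=O(1/t)$ from $x$ to $y$. For (iii), let
$h(t)=\log(t)\log_4(t)$. The limit of $f'/h'$ exists, so by L'Hospital's rule and
(A) it is infinite. Finally, $th'(t)\ge\log_4(t)$ for large $t$.
\end{proof}

\section{Classical results}\label{sec:classical}

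Throughout, $e(x):=e^{2\pi ix}$ and $p$ denotes a prime. We use four facts.

\paragraph{Weyl's criterion} \cite[Chapter 1, Theorem 6.2]{KN}.
A sequence $(\vartheta_n)$ in $\R^k$ is equidistributed modulo $1$ if
$\sum_{n\le N}e(\langle\tau,\vartheta_n\rangle)=o(N)$ for each non-zero
$\tau\in\Z^k$.

\paragraph{Weyl's theorem.}
Fix $\ell\in\N$, and let $Q$ range over the real polynomials of degree less than
$\ell$. Then
\begin{equation}\label{eq:weyl}
W(L):=\sup_Q\Big|\frac1L\sum_{u=0}^{L-1}e\big(\sqrt2\,u^\ell+Q(u)\big)\Big|
\longrightarrow0\qquad(L\to\infty).
\end{equation}
For $\ell=1$ the sum is geometric. For $\ell\ge2$ this is \cite[Lemma 2.4]{Vau},
applied with a convergent of $\sqrt2$ whose denominator is of order $L$.

\paragraph{Mertens' theorem} \cite[Theorem 427]{HW}.
There is a constant $M$ such that
\begin{equation}\label{eq:mertens}
\sum_{p\le x}\frac1p=\log_2x+M+o(1).
\end{equation}

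\paragraph{The mean value theorem for divided differences.}
If $u_0<\dots<u_\ell$ and $F\in C^\ell[u_0,u_\ell]$, then for some
$v\in[u_0,u_\ell]$,
\begin{equation}\label{eq:mvt}
\sum_{i=0}^\ell w_iF(u_i)=\frac{F^{(\ell)}(v)}{\ell!},
\qquad\text{where }w_i:=\prod_{j\ne i}\frac1{u_i-u_j}.
\end{equation}
This is Rolle's theorem, applied $\ell$ times to the difference between $F$ and its
Lagrange interpolation polynomial.

\section{Equidistribution and the small primes}\label{sec:small}

The next lemma is a special case of Boshernitzan's theorem
\cite[Theorem 1.3]{Bos94}. We prove it directly.

\begin{Lemma}\label{lem:ud}
Let $g\in\Hardy$ satisfy \textup{(A)} and \textup{(B)}, let $q\in\N$, and put
$G(t):=g(qt)/q$. Then $\sum_{n\le N}e(G(n))=o(N)$.
\end{Lemma}

\begin{proof}
Let $c=\deg g$ and $\ell=\fl{c}+1$. Then
\begin{equation}\label{eq:window}
G^{(\ell)}(t)\to0\qquad\text{and}\qquad t^\ell|G^{(\ell)}(t)|\to\infty,
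\end{equation}
by Lemma \ref{lem:growth}(i) and, when $c=0$, Lemma \ref{lem:growth}(iii).
Replacing $g$ by $-g$ if necessary, assume that $G^{(\ell)}$ is eventually positive.

Fix $L\in\N$. For a large integer $x$ put
\[
s=s(x):=\Big\lceil\big(\sqrt2\,\ell!/G^{(\ell)}(x)\big)^{1/\ell}\Big\rceil .
\]
By \eqref{eq:window}, $s\to\infty$ and $s=o(x)$ as $x\to\infty$. Lemma
\ref{lem:growth}(ii) then shows that $s^\ell G^{(\ell)}(y)/\ell!=\sqrt2+o(1)$
uniformly for $y\in[x,x+Ls]$. So Taylor's theorem gives, uniformly for integers
$x\le r<x+s$ and $0\le u<L$,
\[
G(r+su)=Q_{x,r}(u)+\sqrt2\,u^\ell+o(1),
\]
where $Q_{x,r}$ is a polynomial of degree less than $\ell$. The numbers $r+su$ run
exactly once through the integers of the block $[x,x+Ls)$. Hence the average of
$e(G(n))$ over this block has modulus at most $W(L)+o(1)$.

Starting from a large $x_0$, tile a half-line with such blocks by setting
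$x_{i+1}=x_i+Ls(x_i)$. The block containing $N$ has length $o(N)$, so
\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{n\le N}e(G(n))\Big|\le W(L).
\]
Now let $L\to\infty$ and use \eqref{eq:weyl}.
\end{proof}

\begin{Proposition}\label{prop:small}
Let $f_1,\ldots,f_k$ be as in Theorem \ref{thm:main}, and put
$\xi_n:=\gcd(n,\fl{f_1(n)},\ldots,\fl{f_k(n)})$. For each $D\in\N$, the set $A_D$
of those $n$ for which $\xi_n$ has no prime factor $p\le D$ has density
$\prod_{p\le D}(1-p^{-k-1})$.
\end{Proposition}

\begin{proof}
Fix $q\in\N$. We have $q\mid\xi_n$ if and only if $n=qm$ with $m\in\N$ and
\[
\vartheta_m:=\big(f_1(qm)/q,\ldots,f_k(qm)/q\big)\in[0,1/q)^k+\Z^k .
\]
Let $\tau\in\Z^k$ be non-zero. By (C$'$), the function
$\tau_1f_1+\dots+\tau_kf_k\in\Hardy$ is asymptotic to its last non-zero term, so it
satisfies (A) and (B). By Lemma \ref{lem:ud} and Weyl's criterion, $(\vartheta_m)$
is equidistributed modulo $1$. Thus $\{n:q\mid\xi_n\}$ has density $q^{-k-1}$.
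Inclusion--exclusion over the primes $p\le D$ gives the result.
\end{proof}

\section{Divided differences and the large primes}\label{sec:large}

In this section there is only one function $f$. For real $N\geq1$ and $q\in\N$, let
\[
S(N,q):=\{n\in\N: N<n\le2N,\ q\mid n,\ q\mid\fl{f(n)}\}.
\]

The following lemma is the heart of the proof. It uses the argument of the
elementary $\ell$-th derivative test for integer points near a curve (see
\cite[Chapter 5]{Bor} or \cite[Subsection 2.2]{Zha}). That test requires the
derivative not to be too small, a restriction which Huxley and Sargos \cite{HS}
remove by an analysis of major arcs. We meet the requirement instead by passing to
a progression.

\begin{Lemma}\label{lem:count}
Let $\ell\in\N$, $\eta\ge1$ and $H>0$, and put $\delta:=\frac{2}{\ell(\ell+1)}$.
Suppose that $f\in C^\ell[N,2N]$ and
\[
H^{-\ell}\le|f^{(\ell)}(t)|\le\eta H^{-\ell}\qquad(N\le t\le2N).
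\]
Then for every positive integer $q\le H$,
\[
|S(N,q)|\ll\frac{N}{q^{1+\delta}}+\frac Hq,
\]
where the implied constant depends only on $\ell$ and $\eta$.
\end{Lemma}

\begin{proof}
Since $q\le H$, there is a multiple $s$ of $q$ with $(\ell+1)H\le s\le(\ell+2)H$.
Suppose that $n_0<\dots<n_\ell$ are elements of $S(N,q)$ lying in one residue class
modulo $s$, say $n_i=r+su_i$ with $u_i\in\Z$. Applying \eqref{eq:mvt} to
$F(u)=f(r+su)$, we get
\[
\ell+1\le\frac{(\ell+1)^\ell}{\ell!}
\le\Big|\sum_{i=0}^\ell w_if(n_i)\Big|\le\frac{\eta(\ell+2)^\ell}{\ell!}.
\]
As $|w_i|\le1$, replacing each $f(n_i)$ by its integer part changes the sum by
strictly less than $\ell+1$. Therefore
\[
\Delta:=\sum_{i=0}^\ell w_i\fl{f(n_i)}\qquad\text{satisfies}\qquad0<|\Delta|\ll1 .
\]
Let $V:=\prod_{i<j}(u_j-u_i)$. Each $Vw_i$ is an integer and $q$ divides each
$\fl{f(n_i)}$, so $V\Delta$ is a non-zero multiple of $q$. Consequently
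\[
q\le V|\Delta|\ll(u_\ell-u_0)^{1/\delta},
\qquad\text{that is,}\qquad n_\ell-n_0\gg sq^\delta .
\]
It follows that each residue class modulo $s$ contains $\ll N/(sq^\delta)+1$
elements of $S(N,q)$. Only $s/q$ of these classes contain multiples of $q$, and
$s\ll H$. The lemma follows.
\end{proof}

\begin{Proposition}\label{prop:large}
Let $f\in\Hardy$ satisfy \textup{(A)} and \textup{(B)}, and let $E_D$ be the set of
those $n$ for which $\gcd(n,\fl{f(n)})$ has a prime factor $p>D$. Then
$\overline d(E_D)\to0$ as $D\to\infty$.
\end{Proposition}

\begin{proof}
Let $c=\deg f$ and fix an integer $\ell>c$. Implied constants may depend on $f$ and
$\ell$. For large $N$, define $H$ by $H^{-\ell}=\min_{[N,2N]}|f^{(\ell)}|$. By
Lemma \ref{lem:growth},
\[
H=N^{1-c/\ell+o(1)},
\]
and Lemma \ref{lem:count} applies with an $\eta$ independent of $N$.

Let $P$ be the set of primes $p$ for which $S(N,p)$ is non-empty. All of them are at
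most $2N$. Using Lemma \ref{lem:count} for $D<p\le H$, and the trivial bound
$|S(N,p)|\le2N/p$ for $p>H$, we obtain
\begin{equation}\label{eq:main}
\frac{|E_D\cap(N,2N]|}{N}\le C\big(D^{-\delta}+\Sigma_1\big)+2\Sigma_2,
\end{equation}
where $C$ depends only on $f$ and $\ell$, and
\[
\Sigma_1:=\frac HN\sum_{p\in P}\frac1p,\qquad
\Sigma_2:=\sum_{p\in P,\ p>H}\frac1p .
\]
By dyadic decomposition, $\overline d(E_D)$ is at most the upper limit of the left
side of \eqref{eq:main} as $N\to\infty$.

\paragraph{The case $c>0$.}
By \eqref{eq:mertens}, we have $\Sigma_1\le N^{-c/\ell+o(1)}\to0$ and
\[
\Sigma_2\le\sum_{H<p\le2N}\frac1p\longrightarrow\log\frac{\ell}{\ell-c}.
\]
Hence $\limsup_{D\to\infty}\overline d(E_D)\le2\log\frac{\ell}{\ell-c}$. Since
$\ell$ may be taken arbitrarily large, this case is complete.

\paragraph{The case $c=0$.}
Take $\ell=1$. Then $H=N^{1+o(1)}$, whereas $0<|\fl{f(n)}|\le N^{o(1)}$ for
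$N<n\le2N$. So $\Sigma_2=0$ for large $N$.

To bound $\Sigma_1$ we show that $P$ is small. Put $K:=N/H$. By Lemma
\ref{lem:growth}(ii) and (iii), $K\asymp N|f'(2N)|$ and $K\succ\log_4N$. The
function $t|f'(t)|$ belongs to $\Hardy$ and tends to infinity, so it is increasing
from some point $t_0$ on. Thus
\[
|f'(t)|\ll K/t\qquad(t_0\le t\le2N).
\]
Integrating, we see that $\fl f$ takes $\ll K$ values on $(N,2N]$, each of absolute
value $\ll K\log N$. Each value is non-zero, so it has
$\ll\log(K\log N)\ll K\log_2N$ prime factors. Therefore $|P|\ll X:=K^2\log_2N$, and
\eqref{eq:mertens} gives
\[
\sum_{p\in P}\frac1p\le\sum_{p\le X}\frac1p+\frac{|P|}{X}
\ll\log_2X\ll\log K+\log_4N=o(K).
\]
Hence $\Sigma_1\to0$, and \eqref{eq:main} yields $\overline d(E_D)\le C/D$.
\end{proof}

\begin{Remark}
For moduli near $N$ one cannot in general improve on the trivial bound. If
$f(t)=t^{3/2}$ and $N$ is a square, then $N$ itself divides $\gcd(N,\fl{f(N)})$.
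This example also shows that the range of moduli in the discrepancy estimate of
\cite[Section 5]{BR}, as stated in the arXiv version, has to be shortened.
\end{Remark}

\section{Proving Theorem \ref{thm:main}}\label{sec:proof}

Let $A:=\{n\in\N:\xi_n=1\}$. Take $A_D$ as in Proposition \ref{prop:small}, and
$E_D$ as in Proposition \ref{prop:large} with $f=f_1$. Since $\xi_n$ divides
$\gcd(n,\fl{f_1(n)})$, we have
\[
A_D\setminus E_D\subset A\subset A_D .
\]
So the lower and upper densities of $A$ both lie within $\overline d(E_D)$ of
$\prod_{p\le D}(1-p^{-k-1})$. As $D\to\infty$, we have $\overline d(E_D)\to0$, and
the product tends to $1/\zeta(k+1)$. \qed

\section{An open question}\label{sec:open}

Question 4 of \cite{BR} asks whether, keeping (A), one can replace (B) by
polynomial growth together with $f-Q\succ\log t$ for all $Q\in\Q[t]$. This needs a
small adjustment. Adding $t$ to $f$ does not change $\gcd(n,\fl{f(n)})$, and
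\eqref{eq:coprime} fails for $\log(t)\log_4(t)$ (see \cite[Section 3]{EL} and the
introduction of \cite{BR}). It therefore fails for $t+\log(t)\log_4(t)$, which meets
the proposed conditions. The following version avoids this example.

\begin{Question}
Suppose that $f\in\Hardy$ has polynomial growth and that
$f-Q\succ\log(t)\log_4(t)$ for every $Q\in\Q[t]$. Does \eqref{eq:coprime} hold?
\end{Question}

This includes Champagne's question \cite{Cha} about $\alpha t^m$ with $\alpha$
irrational, which Chatterjee \cite{Chat} has answered for $m=2$. Our argument does
not reach polynomials, since it uses non-vanishing derivatives of arbitrarily high
order.

\small
\begin{thebibliography}{99}

\bibitem{BS}
{\sc W.~Banks and I.~E. Shparlinski}, {\em On the greatest common divisor of integer
parts of polynomials}, arXiv:2205.00253.

\bibitem{BR}
{\sc V.~Bergelson and F.~K. Richter}, {\em On the density of coprime tuples of the
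form $(n,\fl{f_1(n)},\ldots,\fl{f_k(n)})$, where $f_1,\ldots,f_k$ are functions from
a Hardy field}, in Number Theory -- Diophantine Problems, Uniform Distribution and
Applications, Springer, Cham, 2017, pp.~109--135; arXiv:1611.08044.

\bibitem{Bor}
{\sc O.~Bordell\`es}, {\em Arithmetic Tales}, Universitext, Springer, London, 2012.

\bibitem{Bos81}
{\sc M.~Boshernitzan}, {\em An extension of Hardy's class $L$ of ``orders of
infinity''}, J. Analyse Math., 39 (1981), pp.~235--255.

\bibitem{Bos94}
{\sc M.~Boshernitzan}, {\em Uniform distribution and Hardy fields}, J. Anal. Math.,
62 (1994), pp.~225--240.

\bibitem{Cha}
{\sc J.~Champagne}, {\em On the greatest common divisor of
$n,\fl{\alpha_1n},\fl{\alpha_2n^2},\ldots,\fl{\alpha_kn^k}$}, arXiv:2607.27533.

\bibitem{Chat}
{\sc A.~Chatterjee}, {\em On integers $n$ relatively prime to $\fl{\alpha n^2}$},
arXiv:2611.04345.

\bibitem{DD}
{\sc F.~Delmer and J.-M. Deshouillers}, {\em On the probability that $n$ and $[n^c]$
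are coprime}, Period. Math. Hungar., 45 (2002), pp.~15--20.

\bibitem{EL}
{\sc P.~Erd\H{o}s and G.~G. Lorentz}, {\em On the probability that $n$ and $g(n)$
are relatively prime}, Acta Arith., 5 (1959), pp.~35--44.

\bibitem{Fra09}
{\sc N.~Frantzikinakis}, {\em Equidistribution of sparse sequences on nilmanifolds},
J. Anal. Math., 109 (2009), pp.~353--395.

\bibitem{Fra10}
{\sc N.~Frantzikinakis}, {\em Multiple recurrence and convergence for Hardy
sequences of polynomial growth}, J. Anal. Math., 112 (2010), pp.~79--135.

\bibitem{HW}
{\sc G.~H. Hardy and E.~M. Wright}, {\em An Introduction to the Theory of Numbers},
6th ed., Oxford University Press, 2008.

\bibitem{HS}
{\sc M.~N. Huxley and P.~Sargos}, {\em Points entiers au voisinage d'une courbe
plane de classe $C^n$}, Acta Arith., 69 (1995), pp.~359--366.

\bibitem{KN}
{\sc L.~Kuipers and H.~Niederreiter}, {\em Uniform Distribution of Sequences},
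Wiley, New York, 1974.

\bibitem{LM}
{\sc J.~Lambek and L.~Moser}, {\em On integers $n$ relatively prime to $f(n)$},
Canad. J. Math., 7 (1955), pp.~155--158.

\bibitem{Tsi}
{\sc K.~Tsinas}, {\em Joint ergodicity of Hardy field sequences}, arXiv:2109.07941.

\bibitem{Vau}
{\sc R.~C. Vaughan}, {\em The Hardy--Littlewood Method}, 2nd ed., Cambridge
University Press, 1997.

\bibitem{Wat}
{\sc G.~L. Watson}, {\em On integers $n$ relatively prime to $[\alpha n]$},
Canad. J. Math., 5 (1953), pp.~451--455.

\bibitem{Zha}
{\sc Z.~Zhao}, {\em Integral points close to smooth plane curves}, arXiv:2407.01778.

\end{thebibliography}

\end{document}
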